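\documentclass[aps,prb,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}

\begin{document}

\title{Compact rare regions behind Griffiths singularities in strongly diluted quantum magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow dynamics in the Griffiths phase of a disordered quantum magnet is governed by rare, locally ordered regions. For the diluted transverse Ising model, numerical work has indicated that these regions are tree-like, with mass and linear extension both proportional to $\ln L$ in a sample of size $L$. In that work the cluster with the smallest gap was identified with the heaviest percolation cluster. Here we treat the exact gap of the site-diluted model in every dimension $d\ge2$, for weak field and strong dilution. We prove that the cluster with the smallest gap has a mass of order $\ln L$, but an outer surface of order only $(\ln L)^{(d-1)/d}$. Its linear extension and radius of gyration are of order $(\ln L)^{1/2}$ in two dimensions, and $(\ln L)^{1/d}$, up to a power of $\ln\ln L$, in higher dimensions. In this part of the Griffiths phase the rare regions are therefore compact. Their surface tension gives a divergent correction to the scaling law $\varepsilon\sim L^{-z}$ of the gap.
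\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intr}

A magnet with quenched disorder contains, with small probability, arbitrarily large domains which are ordered although the sample as a whole is paramagnetic. Such rare regions make the free energy non-analytic~\cite{griffiths}, and in quantum systems with a discrete symmetry they dominate the low-energy dynamics~\cite{thill,vojta}. The magnetization of a domain reverses by tunnelling. Both the tunnelling rate and the probability of the domain are exponentially small in its volume. This leads to a smallest excitation energy
\be
\varepsilon\sim L^{-z}
\label{Lz}
\ee
in a sample of linear size $L$, with a non-universal dynamical exponent $z$. The combination $\varepsilon L^z$ is expected to follow a Fr\'echet distribution~\cite{jli}.

This reasoning leaves the shape of the regions open. In optimal fluctuation arguments they are usually pictured as compact droplets~\cite{thill,vojta}, whereas near the percolation threshold one sums over ramified clusters~\cite{senthil}. Kov\'acs and Igl\'oi~\cite{ki} addressed the question directly for the transverse Ising model (TIM). They considered the \emph{energy cluster}, the cluster with the smallest excitation energy, and measured its mass $\mu$, linear extension $\ell$ and radius of gyration $R_g$. Their data in $d=1,2,3$ indicate
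\be
\av{\mu}\sim\av{\ell}\sim\av{R_g}\sim\ln L\;,
\label{KI}
\ee
from which they concluded that rare regions are not compact. For the diluted model they took the energy cluster to be the heaviest percolation cluster.

To our knowledge, the rigorous results on this question concern percolation alone. The largest mass~\cite{bazant,hofstad} and the largest diameter~\cite{kobayashi} of the subcritical clusters in a box both grow as $\ln L$. The two maxima need not belong to the same cluster, and neither of these clusters need have the smallest gap. Numerical studies of the diluted quantum model itself~\cite{ikegami,thompson} have concentrated on magnetization and susceptibilities.

In this paper we determine the geometry of the energy cluster from the exact spectrum of the site-diluted TIM. For weak field and strong dilution we prove the mass law in Eq.~(\ref{KI}), and we show that the two length laws must be replaced by $(\ln L)^{1/d}$. The reason is that the gap depends on the shape of a cluster as well as on its mass: loops suppress tunnelling. When occupied sites are scarce, this effect outweighs the entropy of ramified shapes.

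The paper is organized as follows. In Sec.~\ref{sec:model} we define the model and express the gap of a cluster through an interface in imaginary time. In Sec.~\ref{sec:results} we state the result and then derive it, first for a single cluster, then for the disorder average and finally for a finite sample. Its consequences and limitations are discussed in Sec.~\ref{sec:disc}.

\section{Model and the interface representation}
\label{sec:model}

\subsection{Diluted model}

Each site of a cube of side $L$ in $\mathbb Z^d$, $d\ge2$, is occupied independently with probability $p$, and the boundaries are free. A connected set $A$ of occupied sites has the Hamiltonian
\be
H_A=\sum_{\langle i,j\rangle\subset A}\left(1-\sigma^x_i\sigma^x_j\right)-h\sum_{i\in A}\sigma^z_i\;,
\ee
with gap $\varepsilon(A)$. The energy cluster is a connected component of the occupied sites with the smallest gap, and $\varepsilon$ denotes this gap. As in Ref.~\cite{ki}, $\mu$ is its number of sites, $\ell$ is the longest edge of its bounding box, and $R_g^2$ is the mean squared distance between two of its sites.

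For a finite set $V$, let $\partial V$ be the set of bonds leaving it. The \emph{hull} $\bar A$ is the union of $A$ and the finite components of its complement, and $\Sigma=|\partial\bar A|$ is the \emph{outer surface}. We write
\be
g=\ln(1/h)\;,\qquad \alpha=(d-1)/d\;,\qquad P_S=\prod_{i\in S}\sigma^z_i\;.
\ee
Positive constants $c,C$ depend only on $d$, while $c',C'$ may also depend on $h$ and $p$. Their values change from line to line, and $a\asymp b$ means $c'b\le a\le C'b$. The field $h$ is always below a constant depending on $d$; in particular $g\ge4$.

\subsection{Interface representation}

In the $\sigma^x$ basis, the matrix elements of $e^{-\beta H_A}$ are integrals over world lines $\sigma_i(t)=\pm1$. A point where a line changes sign is a \emph{flip}. A maximal time interval during which the two lines of a bond disagree is a \emph{wall}. A configuration with $N$ flips and total wall length $l$ has weight $h^Ne^{-2l}$. This measure is a Trotter limit of classical ferromagnets, so the classical correlation inequalities apply to it.

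The gap belongs to the sector which is odd under $P_A$. To see this, let $\Psi>0$ be the ground state and $E_0$ its energy. By the FKG inequality, the semigroup $\Psi^{-1}e^{-t(H_A-E_0)}\Psi$ preserves increasing functions. These span all functions, so letting $t\to\infty$ we find a first excited state $\Psi\phi$ with $\phi$ increasing and non-constant. Its odd part is an eigenvector which overlaps with the all-plus state $|+\rangle$. Hence $\langle+|e^{-\beta H_A}(1\pm P_A)|+\rangle$ decays with the rate $E_0$ for the upper sign and $E_0+\varepsilon(A)$ for the lower one.

Let $|A|\ge2$. In these two matrix elements every wall joins two flips, and we call the connected components of the resulting graph \emph{contours}. Two contours are compatible if their walls do not overlap. Since $A$ is connected, a contour has either an even number of flips on every line (a \emph{bubble}) or an odd number on every line (an \emph{interface}). The matrix elements are thus partition functions of a hard-core gas of contours, in which each interface carries the sign $\pm$.

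We shall often use the following bound. Fix $r$ flips, and integrate over the positions of $N$ further flips, all connected to the fixed ones by walls. If $l$ is the length of the walls attached to these $N$ flips, then
\be
\int e^{-l/2}\le C^{N+r}\;.
\label{tree}
\ee
Indeed, choose a spanning forest rooted at the fixed flips. Each flip has at most $2d$ walls, so there are at most $C^{N+r}$ types of forest, and the lengths of its walls can serve as integration variables.

We apply the cluster expansion in the form of Theorem~1 of Ref.~\cite{ueltschi}. Suppose that, for every contour $\gamma$, the contours $\gamma'$ incompatible with it have total absolute weight at most $a(\gamma)$, after multiplication by $e^{a(\gamma')}$. Then the logarithm of the partition function is an absolutely convergent sum over \emph{diagrams}, that is, families of contours connected by incompatibility. Moreover, the diagrams containing $\gamma$ have absolute weight at most $e^{a(\gamma)}$ times that of $\gamma$.

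Take $a=N+l$ and replace $h$ by $h^{1/2}$. A contour overlapping a given wall of length $u$ either has a flip inside that wall or covers its starting point. By Eq.~(\ref{tree}), such contours weigh at most $Ch^{1/2}(1+u)$, including the factor $e^a$. The hypothesis therefore holds, and for the original weights we obtain
\be
\sum_{\text{diagrams overlapping the wall}}|{\rm weight}|\;h^{-N/2}\le1+u\;,
\label{CE}
\ee
where $N$ is the number of flips in the diagram.

The gap is twice the weight per unit time of the diagrams with an odd number of interfaces. Those with exactly one interface sum to
\be
W(A)=\int dI\;h^{N(I)}e^{-2l(I)}\prod_{Y\subset A}e^{-U_Y(I)}\;.
\label{W}
\ee
Here $I$ runs over interfaces modulo time translations. The term $U_Y(I)$ is the sum of the bubble diagrams which are incompatible with $I$ and whose flips occupy exactly the sites of $Y$. It vanishes unless $Y$ is connected, and it depends only on the walls on bonds touching $Y$. Diagrams with three or more interfaces have $N\ge3|A|$, so Eq.~(\ref{CE}) gives
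\be
|\varepsilon(A)-2W(A)|\le2h^{3|A|/2}\;.
\label{epsW}
\ee
For a single site we put $W=h$. We call $F(A)=-\ln W(A)$ the \emph{action} of $A$.

\subsection{Frozen sites}

To \emph{freeze} a set $X\subset A$ means to keep in Eq.~(\ref{W}) only the interfaces with a single flip on each line of $X$, and only the sets $Y\subset A\setminus X$. We denote the result by $W_X(A)$. For nonempty $X$, a configuration with single flips on $X$ and odd numbers of flips elsewhere is one interface exactly when every flip is connected to a flip on $X$. This condition factorizes over the components $K$ of $A\setminus X$, so
\be
W_X(A)=h^{|X|}\int w(t)\,dt\;,\qquad
w(t)=\prod_{\langle i,j\rangle\subset X}e^{-2|t_i-t_j|}\prod_Kw_K(t)\;.
\label{WX}
\ee
The $t_i$ are the flip times on $X$, one of which is fixed at zero.

The factor $w_K(t)$ is the $\beta\to\infty$ limit of a ratio of two partition functions of $K$ on $[-\beta,\beta]$. In the numerator all lines run from $+$ to $-$, and the line $i\in X$ flips at $t_i$. In the denominator all lines start and end at $+$, and those of $X$ never flip. Reversing all spins at positive times shows that
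\be
w_K(0)=\langle P_K\rangle\;,
\label{wP}
\ee
where the expectation is in the ground state of $K$ with the neighbouring spins of $X$ fixed to $+$.

\section{Results}
\label{sec:results}

\subsection{Typical rare regions}

\begin{theorem}
For every $d\ge2$ there are $h_0>0$ and $q<\infty$ with the following property. If $0<h\le h_0$ and $0<p\le h^q$, then there is an exponent $z$, with $d/2\le z\ln p/\ln h\le4d$, such that with probability tending to one as $L\to\infty$
\begin{align}
\ln(\varepsilon L^z)&\asymp(\ln L)^{(d-1)/d}\;,\label{T1}\\
\mu\asymp\ln L\;,\qquad\Sigma&\asymp(\ln L)^{(d-1)/d}\;,\label{T2}\\
c'(\ln L)^{1/d}\le\ell,\,R_g&\le C'(\ln L)^{1/d}(\ln\ln L)^3\;.\label{T3}
\end{align}
For $d=2$ the factor $(\ln\ln L)^3$ is absent. The bounds on $\mu$, $\ell$ and $R_g$ also hold for their disorder averages.
\end{theorem}

We shall weight clusters by $e^{sF}$, with $s=d/z$, and show that their outer surface then has a positive tension. The difficulty is that $F$ is not a sum of local terms, because the interface has a continuous height. In addition, a droplet contains a positive density of vacancies, whose free energy must cancel exactly if a surface term is to be seen. We handle both points by filling the empty space around a cluster with new sites, and by bounding the gain in action with correlation inequalities.

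\subsection{Analysis of a single cluster}

We use the four functions theorem~\cite{AD}. It states that if non-negative functions on a finite distributive lattice satisfy $f_1(a)f_2(b)\le f_3(a\vee b)f_4(a\wedge b)$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. The passage from this lattice property to convexity in the first lemma is familiar from discrete convex analysis~\cite{murota}.

\begin{lemma}
\label{l:convex}
Each $w_K$ is even and log-concave, so that $w_K(t)\le w_K(0)$. Moreover,
\be
W_X(A)\ge(ch)^{|X|}w(0)\;.
\label{flat}
\ee
If $e^{-2|t_i-t_j|}$ is replaced by $e^{-|t_i-t_j|}$ on $k$ bonds inside $X$, then $W_X(A)$ grows at most by the factor $2^k$.
\end{lemma}

\begin{pf}
Moving $t_i$ by $u$ changes the wall length by at most $2d|u|$. This gives continuity and Eq.~(\ref{flat}). Time reversal combined with spin reversal shows that $w_K$ is even. It is also invariant under a common shift of all times. The four functions theorem gives $w_K(t)w_K(t')\le w_K(t\vee t')w_K(t\wedge t')$. Hence, for any constant $a$,
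\[
w_K(t+v)\,w_K(t-v)=w_K(t+v-a)\,w_K(t-v+a)\le w_K(t+|v-a|)\,w_K(t-|v-a|)\;.
\]
If $a$ is the midpoint of the range of the $v_i$, this step at least halves that range. Iterating gives $w_K(t+v)w_K(t-v)\le w_K(t)^2$, which is log-concavity.

For the last claim, omit the factor of one bond and integrate the rest at fixed $u=t_i-t_j$. Marginals of log-concave functions are log-concave~\cite{prekopa}, so the resulting even function $\rho(u)$ does not increase with $|u|$. Thus
\[
\int e^{-|u|}\rho(u)\,du=2\int e^{-2|u|}\rho(2u)\,du\le2\int e^{-2|u|}\rho(u)\,du\;.
\]
The modified weight is again even and log-concave, so the step can be repeated.
\end{pf}

Next we show that freezing a site hardly changes the action, whatever the size and shape of the cluster. The induction is modelled on Dobrushin's treatment of polymer models~\cite{dobrushin}.

\begin{lemma}
\label{l:freeze}
For $i\in A\setminus X$ we have $|\ln W_X(A)-\ln W_{X\cup i}(A)|\le\eta$, where $\eta=Ch^{1/4}$.
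\end{lemma}

\begin{pf}
We use induction on $|A\setminus X|$. Write $e^{-U_Y}=1+\xi_Y$ and expand the product over $Y$. In a given term, call a site a defect if it has at least three flips or lies in a selected $Y$. The terms in which $i$ is not a defect sum to $W_{X\cup i}$.

In the remaining terms, let $D$ be the connected component of defects containing $i$, and let $D'$ be the set of its neighbours in $A\setminus D$. Suppose first that $D\ne A$. The sites of $D'$ have single flips, and every selected $Y$ either lies in $D$ or avoids $D\cup D'$. The sum at fixed $D$ therefore has the form of Eq.~(\ref{WX}) for the frozen set $X\cup D'$. The only change is that $w_D(t)$ is replaced by the part $R_D(t)$ of its expansion in which all sites of $D$ are defects.

Let $N$ be the number of flips on $D$, and $l$ the wall length on the bonds touching $D$. The set $D_1\subset D$ of sites with a single flip must be covered by selected sets. We use $1+\lambda(e^u-1)\le e^{\lambda u}$, valid for $\lambda\ge1$ and $u\ge0$, and then Eq.~(\ref{CE}):
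\[
\sum_{\text{covers of }D_1}\ \prod_Y|\xi_Y|\le h^{|D_1|/4}\exp\Big(\sum_{Y\subset D}h^{-|Y|/4}|U_Y|\Big)\le h^{|D_1|/4}e^{CN+l/2}\;.
\]
Since $N-|D|\ge2|D\setminus D_1|$, we have $h^{N+|D_1|/4}\le h^{5|D|/4}h^{(N-|D|)/2}$.

Let $l_0(t)$ be the minimum of $\sum|t_j-t_k|$ over the times in $D$, where the sum runs over the bonds touching $D$. Replacing each line by the single-flip line with the same time integral does not increase the wall length on any bond, so $l\ge l_0(t)$. Applying Eq.~(\ref{tree}) with roots on $D'$ and summing over $N$, we get
\[
|R_D(t)|\le(Ch^{5/4})^{|D|}e^{-l_0(t)}\le(Ch^{5/4})^{|D|}\int\prod_{j\in D}dt_j\;e^{-\sum|t_j-t_k|}\;.
\]
The second step follows by integrating over a unit cube around the minimizer. By Lemma~\ref{l:convex}, the contribution of $D$ is then at most $(Ch^{1/4})^{|D|}W_{X\cup D\cup D'}$ in absolute value. For $D=A$ the same bound follows from Eq.~(\ref{tree}) with one root and from $W_A(A)\ge(ch)^{|A|}$.

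By the induction hypothesis, $W_{X\cup D\cup D'}\le2^{(2d+1)|D|}W_{X\cup i}$. There are at most $C^{|D|}$ connected sets $D\ni i$ of a given size. Hence $|W_X-W_{X\cup i}|\le Ch^{1/4}W_{X\cup i}$.
\end{pf}

Freezing all sites shows that $W_X(A)\ge(ch)^{|A|}$ for every $X$. Equations~(\ref{tree}) and (\ref{CE}) give $W_X(A)\le(Ch)^{|A|}$ and $w_K(0)\le(Ch)^{|K|}$. With Eq.~(\ref{epsW}) we conclude that
\be
e^{-F(A)}\le\varepsilon(A)\le3e^{-F(A)}\;,\qquad \tfrac12g|A|\le F(A)\le2g|A|\;.
\label{Fbounds}
\ee

We now define the action of a filling. Let $V$ be a finite region with occupied set $\omega\subset V$. Let $K_V(\omega)$ be the union of those components of $\omega$ which have a neighbour outside $V$. Couple $K=K_V(\omega)$ to spins fixed to $+$ on all sites outside $V$, and put, in the ground state of this system,
\be
f(S)=-\ln\langle P_S\rangle\quad(S\subset K)\;,\qquad G_V(\omega)=f(K)\ge0\;.
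\label{f}
\ee

\begin{lemma}
\label{l:fill}
(a) Let $B$ be a connected set, disjoint from $V$, which contains all neighbours of $V$. Then
\[
F(B)+G_V(\omega)-2\eta|\partial V|\le F\big(B\cup K_V(\omega)\big)\le G_V(\omega)+2g|B|\;.
\]
(b) If $B\subset A$ are connected, then $F(B)\le F(A)$.

\noindent(c) If $A$ is partitioned into connected sets $A_j$, with $k\ge1$ bonds between different parts, then
\[
-k\le F(A)-\sum_jF(A_j)\le Ck\ln|A|\;.
\]
\end{lemma}

\begin{pf}
In each case we freeze a set $X$, at the cost given by Lemma~\ref{l:freeze}.

(a) Let $X$ be the set of neighbours of $V$. Attaching $K_V(\omega)$ multiplies the integrand of $W_X(B)$ by factors $w_K(t)$. Their product is at most $e^{-G_V}$, by Lemma~\ref{l:convex} and Eq.~(\ref{wP}). This gives the lower bound. For the upper bound take $X=B$ and use Eq.~(\ref{flat}).

(b) Let $X$ consist of the sites of $B$ adjacent to $A\setminus B$. The additional factor is at most $(Ch)^{|A\setminus B|}$, which outweighs the cost $e^{2\eta|X|}$.

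(c) Let $X$ consist of the endpoints of the $k$ bonds, and put $X_j=X\cap A_j$. Then $w$ is the product of the weights $w^{(j)}$ of the parts and of $k$ bond factors. Keep only the bond factors of a spanning tree of the parts, and integrate over the common time shift of each part. Since $\int e^{-2|u|}du=1$, we get $W_X(A)\le\prod_jW_{X_j}(A_j)$. This is the lower bound, because $4\eta\le1$.

Conversely, $W_X(A)\ge(ch)^{|X|}\prod_jw^{(j)}(0)$. By Eqs.~(\ref{tree}) and (\ref{CE}), the interfaces of $A_j$ with $l>C|A|$ carry less than half of $W_{X_j}(A_j)$. In the other interfaces all flip times differ by at most $C|A|$. Thus $W_{X_j}(A_j)\le(Ch|A|)^{|X_j|}w^{(j)}(0)$, and the upper bound follows.
\end{pf}

The next lemma is the source of the surface tension. It starts from the lattice condition for the product of two Ising copies, a known consequence of the Griffiths inequalities (see Refs.~\cite{lammers,alcalde}). We need a strict version which is uniform in $h$. Let $\partial_KS$ be the set of bonds between $S$ and $K\setminus S$.

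\begin{lemma}
\label{l:sub}
There is $\kappa=\kappa(d)>0$ such that, for all $0<h\le1$, the set function $\tilde f(S)=f(S)-\kappa|\partial_KS|$ is submodular.
\end{lemma}

\begin{pf}
For distinct $i,j\notin S$ we must show that
\be
\frac{\langle P_{S\cup i\cup j}\rangle\langle P_S\rangle}{\langle P_{S\cup i}\rangle\langle P_{S\cup j}\rangle}
\label{ratio}
\ee
is at least $1$, and at least $e^{2\kappa}$ if $i$ and $j$ are neighbours.

Represent the ground state by world lines on $[0,\beta]$ which end at $+$, with Trotter step $\delta$. The limits $\delta\to0$ and $\beta\to\infty$ are taken at the end. Take two independent copies, free at time zero, and let $\Omega$ be the space-time set on which they differ. Then $\langle P_S\rangle$ is proportional to the weight of all $\Omega$ whose section at time zero is $S$. The weight of one $\Omega$ is $\nu(\Omega)=Z_0(\Omega)Z_+(\Omega^c)$. Both factors are Ising partition functions on induced subgraphs with doubled couplings. The boundary fields are absent from $Z_0$ and doubled in $Z_+$.

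By the Griffiths inequalities, switching on a set of couplings or fields multiplies a partition function by a factor which is at least one, and which increases with the couplings already present. Therefore
\be
\nu(\Omega_1\cup\Omega_2)\,\nu(\Omega_1\cap\Omega_2)\ge\nu(\Omega_1)\,\nu(\Omega_2)\;,
\label{lattice}
\ee
and the four functions theorem shows that the ratio (\ref{ratio}) is at least one.

Now let $i,j$ be neighbours. Let $E_1$ be the event that, throughout $[0,u]$, line $i$ lies in $\Omega$ and line $j$ does not. Define $E_2$ with $i$ and $j$ exchanged. If $\Omega_1\in E_1$ and $\Omega_2\in E_2$, the bonds between the two lines up to time $u$ belong to $\Omega_1\cup\Omega_2$, but to neither $\Omega_1$ nor $\Omega_2$. They improve Eq.~(\ref{lattice}) by the factor
\[
\Big\langle e^{2\delta\sum_{t\le u}\sigma_i(t)\sigma_j(t)}\Big\rangle\ge1+2\delta^2\sum_{t,t'\le u}\langle\sigma_i(t)\sigma_i(t')\rangle\langle\sigma_j(t)\sigma_j(t')\rangle\ge1+u^2\;.
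\]
Here we used the Griffiths inequalities again. The last step holds for small $\delta$, because a doubled time-like bond has correlation $1-O(\delta^2)$.

Put $a=1+u^2$. Apply the four functions theorem to $a^{1_{E_1}}\nu$, $a^{1_{E_2}}\nu$, $a\nu$ and $\nu$, restricted to the sections $S\cup i$, $S\cup j$, $S\cup i\cup j$ and $S$, respectively. It follows that the ratio (\ref{ratio}) is at least $(1+r_1u^2)(1+r_2u^2)/(1+u^2)$, where $r_1,r_2$ are the probabilities of $E_1,E_2$ given the corresponding sections.

These events can fail only if line $i$ or $j$ flips before time $u$ in one of the copies. Condition on everything except the two copies of one such line on $[0,1)$. Its flips then form a Poisson process of rate $h\le1$, conditioned on its parity and reweighted by a factor between $c$ and $C$. A flip before time $u$ thus has probability at most $Cu$. For small $u=u(d)$ we get $r_1,r_2\ge3/4$, and the ratio is at least $(1+3u^2/2)/(1+u^2)>1$.
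\end{pf}

We also need the quantum Griffiths--Ginibre inequality, Corollary~2 of Ref.~\cite{benassi}. In our setting it says that $\langle P_S\rangle$ does not increase when a non-negative field coupled to some $\sigma^x_i$ is raised. Fixing all neighbours of $i$ to $+$ gives $\langle\sigma^z_i\rangle\ge h/\sqrt{h^2+4d^2}$. Since $f$ is submodular, this implies
\be
f(S)\le2g|S|\;.
\label{fup}
\ee
From now on $h$ is so small that $8\eta\le\kappa$.

\subsection{Analysis of the disorder average}

Let $\Lambda$ be a cube of side $m$. Call $\omega\subset\Lambda$ \emph{dense} if $|K_\Lambda(\omega)|\ge\frac34m^d$, and define
\be
\varphi(s)=\limsup_{m\to\infty}m^{-d}\ln\av{e^{sG_\Lambda}1_{\rm dense}}\;.
\ee
By Eq.~(\ref{fup}), $\varphi$ is continuous and $\varphi(s)\le\ln2+\frac34\ln p+2gs$. The fully occupied cube gives $\varphi(s)\ge\ln p+gs/2$. Hence $\varphi$ has a zero with
\be
\frac{|\ln p|}{4g}\le s\le\frac{2|\ln p|}{g}\;.
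\ee
We fix this $s$ and put $z=d/s$. Since $s\ge q/4$, we may assume that $s$ exceeds any given constant depending on $d$.

At this value of $s$, filling a region of any shape gains a surface term and loses nothing in the bulk.

\begin{lemma}
\label{l:gain}
For every finite $V$ we have $\av{e^{sG_V}}\ge e^{\kappa s|\partial V|/2}$.
\end{lemma}

\begin{pf}
Fix a dense $\omega\subset\Lambda$, with $K$ and $f$ as in Eq.~(\ref{f}). Order the sites of $K$. Submodularity gives $\tilde f(S)\ge\sum_{i\in S}[\tilde f(K_{\le i})-\tilde f(K_{<i})]$. Every site lies in exactly $|V|$ translates $V+v$, so
\[
\sum_v\tilde f\big(K\cap(V+v)\big)\ge|V|\,G_\Lambda\;.
\]
A dense $K$ has at least $m^d/2-m^{d-1}$ bonds in each direction. Therefore
\[
\sum_v\big|\partial_K\big(K\cap(V+v)\big)\big|\ge|\partial V|\,(m^d/2-m^{d-1})\;.
\]

If $V+v\subset\Lambda$, every component of $K\cap(V+v)$ is a component of $K_{V+v}$. Fixing all spins outside $V+v$ to $+$ can only raise $f$, so $f(K\cap(V+v))\le G_{V+v}$. By Eq.~(\ref{fup}), the other translates contribute $O(m^{d-1})$ at fixed $V$. Altogether,
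\[
G_\Lambda+\frac{\kappa|\partial V|}{2|V|}\,m^d\le\frac1{|V|}\sum_{v:\,V+v\subset\Lambda}G_{V+v}+O(m^{d-1})\;.
\]
Finner's inequality~\cite{finner} states that $\av{\prod_v\phi_v^{1/r}}\le\prod_v\av{\phi_v}^{1/r}$ for non-negative functions of independent variables, if each variable enters at most $r$ of the functions. With $r=|V|$ and $\phi_v=e^{sG_{V+v}}$ it yields
\[
\varphi(s)+\frac{\kappa s|\partial V|}{2|V|}\le\frac1{|V|}\ln\av{e^{sG_V}}\;.
\]
Since $\varphi(s)=0$, the claim follows.
\end{pf}

Combining this with Lemma~\ref{l:fill}(a), and averaging over the sites of $V$ only, we obtain
\be
\av{e^{sF(B\cup K_V)}}\ge e^{sF(B)+\kappa s|\partial V|/4}\;.
\label{master}
\ee
We shall use it together with the Peierls count~\cite{lebowitz}: at most $C^b$ finite connected sets with connected complement contain a given site and have $b$ boundary bonds.

We first remove the restriction to dense configurations. Let $B_0$ be the layer of sites surrounding $\Lambda$, edges and corners included, and put $\mathcal Z_m=\av{e^{sF(B_0\cup K_\Lambda)}}$.

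\begin{lemma}
\label{l:dense}
Dense configurations contribute at least half of $\mathcal Z_m$, and $1\le\mathcal Z_m\le e^{o(m^d)}$.
\end{lemma}

\begin{pf}
Consider the probability measure on $\omega$ with the additional weight $e^{sF}/\mathcal Z_m$. Call the components of $\Lambda\setminus K_\Lambda$ holes. If $V$ is a hole, then $B=B_0\cup K_\Lambda$ is determined by the sites outside $V$ and contains all neighbours of $V$. Keep these outside sites fixed and average over all configurations inside $V$. By Eq.~(\ref{master}), the probability that $V$ is a hole is at most $e^{-\kappa s|\partial V|/4}$.

A hole has a connected complement. For large $s$, the Peierls count thus shows that any given site lies in a hole with probability at most $1/8$. Markov's inequality gives the first claim. The upper bound follows from $\varphi(s)=0$ and the upper bound in Lemma~\ref{l:fill}(a). The lower bound is Eq.~(\ref{master}) with $V=\Lambda$.
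\end{pf}

We can now prove that an isolated cluster pays for its outer surface.

\begin{lemma}
\label{l:surface}
In $\mathbb Z^d$, or in the sample, the probability that the cluster of a given site has $F\ge x$ and $\Sigma\ge b$ is at most $C'e^{-sx-b}$.
\end{lemma}

\begin{pf}
Let $Q$ be a possible hull, and define
\[
\zeta(Q)=\sum_{A:\,\bar A=Q}{\rm Prob}(A\text{ is a component of the occupied part of }Q)\;e^{sF(A)}\;.
\]
Each such $A$ contains all sites of $Q$ which have a neighbour outside $Q$. The events in the sum are therefore disjoint.

Arrange translates of $Q$ in a row, placing the lexicographically first site of each copy one step in the first coordinate direction beyond the last site of the preceding copy. Consecutive copies are joined by exactly one bond, and other copies do not touch. Take a periodic array of well separated parallel rows, and keep the copies inside $\Lambda$. At fixed $Q$, their number $k$ is of order $m^d$. Connect the rows to $B_0$ by a set $T$ of $O(m^{d-1})$ further sites. Let $V$ be the part of $\Lambda$ outside $T$ and the copies, so that $|\partial V|\ge k(|\partial Q|-2)-O(m^{d-1})$.

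In $\mathcal Z_m$, keep only the configurations in which $T$ is occupied and each copy of $Q$ is the hull of one of its own occupied components, $A_j$. The set $B=B_0\cup T\cup\bigcup_jA_j$ is connected and contains all neighbours of $V$. By Lemma~\ref{l:fill}(c), $F(B)\ge\sum_jF(A_j)-k-O(m^{d-1})$. Hence Eq.~(\ref{master}) gives
\[
\mathcal Z_m\ge\left(\zeta(Q)\,e^{-s+\kappa s(|\partial Q|-2)/4}\right)^ke^{-O(m^{d-1})}\;.
\]
Take the $k$-th root and let $m\to\infty$. Lemma~\ref{l:dense} yields $\zeta(Q)\le e^{s+\kappa s/2}e^{-\kappa s|\partial Q|/4}$.

The probability in question is at most $e^{-sx}\sum\zeta(Q)$, summed over the hulls which contain the site and have $|\partial Q|\ge b$. For large $s$, the Peierls count completes the proof.
\end{pf}

Let $\pi(x)$ be the probability that the cluster of the origin in $\mathbb Z^d$ has $F\ge x$. By Lemma~\ref{l:fill}(b), this is the increasing event that the origin belongs to \emph{some} occupied connected set with $F\ge x$. Since $F(A)\ge2|A|$, for $x\ge1$ this set can be chosen with at most $x$ sites.

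\begin{lemma}
\label{l:tail}
For $x,y\ge1$,
\begin{gather}
\pi(x+y)\ge p\,(9xy)^{-d}\,\pi(x)\,\pi(y)\;,\label{super}\\
e^{-sx-C'x^\alpha}\le\pi(x)\le C'e^{-sx-c'x^\alpha}\;.\label{tail}
\end{gather}
\end{lemma}

\begin{pf}
By translation invariance, with probability at least $(3x)^{-d}\pi(x)$ the origin is the lexicographically last site of an occupied connected set with $F\ge x$. The same holds for a set with $F\ge y$ whose first site is $(2,0,\dots,0)$. These events concern disjoint half-spaces. If the site between the two sets is occupied too, their union with it has $F\ge x+y+g-2$ by Lemma~\ref{l:fill}(c). This proves Eq.~(\ref{super}).

The isoperimetric inequality and Eq.~(\ref{Fbounds}) give $\Sigma\ge|A|^\alpha\ge(F/2g)^\alpha$. The upper bound in Eq.~(\ref{tail}) thus follows from Lemma~\ref{l:surface}.

Dense configurations contribute at least $1/2$ to $\mathcal Z_m$, and they have $m^d\le F\le C'm^d$. Occupying $B_0$ has probability at least $e^{-C'm^{d-1}}$. Hence some integer $y$ in this range satisfies $\pi(y)\ge e^{-sy-C'y^\alpha}$. Given a large $x$, choose $m$ so that $c'x\le y\le x/2$, apply Eq.~(\ref{super}), and repeat with $x-y$ until the remainder is bounded. The remainders decrease geometrically, so the errors in the exponent add up to at most $C'x^\alpha$.
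\end{pf}

\subsection{Analysis of the finite sample}

Let $F_{\max}$ be the largest action in the sample. A union bound over sites, and a division of the sample into independent cubes of side of order $x$, give for $1\le x\le L/4$
\be
{\rm Prob}(F_{\max}\ge x)\le L^d\pi(x)\;,\qquad{\rm Prob}(F_{\max}<x)\le e^{-c(L/x)^d\pi(x)}\;.
\label{extreme}
\ee
By Eq.~(\ref{tail}), with probability tending to one,
\be
z\ln L-C'(\ln L)^\alpha\le F_{\max}\le z\ln L-c'(\ln L)^\alpha\;.
\label{Fmax}
\ee
By Eq.~(\ref{Fbounds}), the energy cluster has $F\ge F_{\max}-\ln3$. This proves Eq.~(\ref{T1}) and $\mu\asymp\ln L$.

Next apply Lemma~\ref{l:surface} to all $L^d$ sites, with $x=z\ln L-C'(\ln L)^\alpha$ and with $b$ a sufficiently large multiple of $(\ln L)^\alpha$. It gives $\Sigma\le C'(\ln L)^\alpha$. Since $\Sigma\ge\mu^\alpha$, Eq.~(\ref{T2}) follows.

Any set of $\mu\ge2$ lattice sites has $c\mu^{1/d}\le R_g\le\sqrt d\,\ell$, which gives the lower bounds in Eq.~(\ref{T3}). A connected set also has $\ell\le\Sigma$. In two dimensions we therefore have $\ell\asymp R_g\asymp(\ln L)^{1/2}$.

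\subsection{Linear extension in three and higher dimensions}

For $d\ge3$, the bound on the surface still allows long thin arms. We exclude them by showing that it pays to merge several slices of a long cluster into one droplet.

\begin{lemma}
\label{l:long}
For a suitable $C'$ and all large $x$, the probability that the origin belongs to an occupied connected set $A$ with $|A|\le x\le F(A)$ and linear extension at least $C'x^{1/d}(\ln x)^3$ is at most $\pi(x)\exp(-x^{\alpha/d})$.
\end{lemma}

\begin{pf}
Let $M$ be a large integer and $R=\lceil Mx^{1/d}(\ln x)^2\rceil$. The constants in the estimates below do not depend on $M$. Suppose that, in some direction, $A$ crosses $M\lceil\log_2x\rceil$ disjoint windows, each consisting of $3R$ consecutive lattice hyperplanes.

In each window, start from the slab of the middle $R$ hyperplanes and widen it $R$ times by one hyperplane on both sides. The mass of $A$ in the slab stays between $R$ and $x$. At some step it therefore grows by a factor of at most $x^{1/R}\le1+2\ln x/R$. Stop before this step. If the slab then has mass $v'$, at most $2v'\ln x/R$ bonds of $A$ leave it.

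Among these slabs, $M$ have their masses in a common interval $[v,2v)$, where $v=2^jR\le x$ for some $j\ge0$. Cut the $k$ bonds leaving these $M$ slabs. We have
\[
k\ln x\le4Mv(\ln x)^2/R\le4v^\alpha\;.
\]
The set $A$ falls into at most $k+1$ connected pieces $A_j$. Put $x_j=\lfloor F(A_j)\rfloor$, so that $|A_j|\le x_j\le2g|A_j|$. By Lemma~\ref{l:fill}(c), $\sum_jx_j\ge x-Cv^\alpha$.

Record for each piece one of its sites, the number $x_j$, and the selected slab, if any, in which it lies. At given $v$ there are at most $e^{C'v^\alpha}$ such records. The van den Berg--Kesten inequality~\cite{BK} bounds the probability that increasing events occur on disjoint sets of sites by the product of their probabilities. A given record thus occurs with probability at most $\prod_j\pi(x_j)$.

Let $y\le4gMv$ be the sum of the $x_j$ over the pieces in the selected slabs. Each slab contributes at least $v$ to it. Using the subadditivity of $t^\alpha$ and both bounds in Eq.~(\ref{tail}), we find
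\[
\prod_{\rm selected}\pi(x_j)\le e^{-sy-(c'M-C')v^\alpha}\le\pi(y)\,e^{-(c'M-C'M^\alpha)v^\alpha}\;.
\]
Now join $y$ to the remaining $x_j$ by Eq.~(\ref{super}), and raise the total to $x$ by Eqs.~(\ref{super}) and (\ref{tail}). Together these steps cost a factor of at most $e^{C'v^\alpha}$. The probability in question is therefore at most
\[
\pi(x)\sum_ve^{-(c'M-C'M^\alpha)v^\alpha}\;.
\]
Since $\alpha<1$, we can choose $M$ so that the bracket is at least one. The claim follows from $v\ge R$.
\end{pf}

Let $x_L$ be the largest integer with $L^d\pi(x_L)\ge(\ln L)^{2d}$, and put $x=x_L-2$. By Eq.~(\ref{tail}), $x/\ln L\to z$. By Eqs.~(\ref{Fbounds}), (\ref{extreme}) and (\ref{Fmax}), the energy cluster satisfies $\mu\le x\le F$ with probability tending to one. Equation~(\ref{super}) and the maximality of $x_L$ give $L^d\pi(x)\le C'(\ln L)^{3d}$. Summing Lemma~\ref{l:long} over the $L^d$ sites now proves the upper bounds in Eq.~(\ref{T3}).

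All the exceptional events above have probability at most $\exp[-(\ln L)^c]$ for large $L$. Furthermore $\ell,R_g\le C\mu$, and $\av{\mu^2}\le C'(\ln L)^2$ because ${\rm Prob}(\mu\ge y)\le L^d\pi(y)$. By the Cauchy--Schwarz inequality, the exceptional events contribute $o(1)$ to the disorder averages. This completes the proof of the theorem.

\section{Discussion}
\label{sec:disc}

We have determined the geometry of the energy cluster of the site-diluted TIM from the exact gap, in the region $h\le h_0$, $p\le h^q$ of the Griffiths phase. Its mass grows as $\ln L$, in agreement with Ref.~\cite{ki}. Its length, however, grows with the exponent $1/d$ instead of $1$, and its outer surface has the smallest order which its mass allows. The conclusion that rare regions are not compact therefore does not hold throughout the Griffiths phase. The theorem makes no statement about the heaviest percolation cluster. It shows that a law $\ell\sim\ln L$ for that cluster cannot be transferred to the energy cluster in this region.

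The mechanism can be read off from Eq.~(\ref{WX}) with all sites frozen. For a tree the integral equals one, which reproduces the usual estimate $\varepsilon\sim h^\mu$. Every additional bond lowers the integral. In the ensemble weighted by $e^{sF}$, this acts as an attraction between occupied sites at inverse temperature $s=d/z$. Strong dilution corresponds to low temperature, where the cluster condenses into a droplet.

The surface tension is also visible in the spectrum. By Eq.~(\ref{T1}), $\varepsilon L^z$ diverges faster than any power of $\ln L$. Thus Eq.~(\ref{Lz}) holds only on a logarithmic scale, and no pure power of $L$ rescales the gap to a non-degenerate limit law. A Fr\'echet distribution remains possible if the normalization includes the surface term.

The result has several limitations. The constants $h_0$ and $q$ have not been evaluated. The proof requires small $z$, so it covers weak Griffiths singularities and not the region $z>d$ of divergent susceptibility. It does not apply to bond dilution, where loops have an additional cost in probability, or to the model with random couplings and fields. For $d\ge3$ we expect the factor $(\ln\ln L)^3$ to be an artefact of the method. Finally, when $z$ is large the attraction is weak, and ramified clusters should prevail. We conjecture that the two regimes are separated by a collapse transition of the rare regions inside the Griffiths phase.

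\begin{thebibliography}{99}
\bibitem{griffiths} R. B. Griffiths, Phys. Rev. Lett. \textbf{23}, 17 (1969).
\bibitem{thill} M. J. Thill and D. A. Huse, Physica A \textbf{214}, 321 (1995).
\bibitem{vojta} T. Vojta, J. Phys. A \textbf{39}, R143 (2006).
\bibitem{jli} R. Juh\'asz, Y.-C. Lin, and F. Igl\'oi, Phys. Rev. B \textbf{73}, 224206 (2006).
\bibitem{senthil} T. Senthil and S. Sachdev, Phys. Rev. Lett. \textbf{77}, 5292 (1996).
\bibitem{ki} I. A. Kov\'acs and F. Igl\'oi, \textit{Geometry of rare regions behind Griffiths singularities in random quantum magnets}, arXiv:2201.07074.
\bibitem{bazant} M. Z. Bazant, Phys. Rev. E \textbf{62}, 1660 (2000).
\bibitem{hofstad} R. van der Hofstad and F. Redig, J. Stat. Phys. \textbf{122}, 671 (2006).
\bibitem{kobayashi} K. Kobayashi, \textit{Maximum cluster diameter in non-critical bond percolation}, arXiv:2512.16174.
\bibitem{ikegami} T. Ikegami, S. Miyashita, and H. Rieger, arXiv:cond-mat/9803270.
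\bibitem{thompson} F. Thompson and R. R. P. Singh, arXiv:1811.05504.
\bibitem{ueltschi} D. Ueltschi, Moscow Math. J. \textbf{4}, 511 (2004).
\bibitem{AD} R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete \textbf{43}, 183 (1978).
\bibitem{murota} K. Murota, \textit{Discrete Convex Analysis} (SIAM, Philadelphia, 2003).
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{dobrushin} R. L. Dobrushin, Amer. Math. Soc. Transl. Ser. 2 \textbf{177}, 59 (1996).
\bibitem{lammers} P. Lammers and S. Ott, Probab. Theory Relat. Fields \textbf{188}, 63 (2024).
\bibitem{alcalde} T. Alcalde L\'opez, L. Heeney, and M. Lis, \textit{The Ising magnetisation field and the Gaussian free field}, arXiv:2602.05886.
\bibitem{benassi} C. Benassi, B. Lees, and D. Ueltschi, \textit{Correlation inequalities for the quantum XY model}, arXiv:1510.03215.
\bibitem{finner} H. Finner, Ann. Probab. \textbf{20}, 1893 (1992).
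\bibitem{lebowitz} J. L. Lebowitz and A. E. Mazel, J. Stat. Phys. \textbf{90}, 1051 (1998).
\bibitem{BK} J. van den Berg and H. Kesten, J. Appl. Probab. \textbf{22}, 556 (1985).
\end{thebibliography}

\end{document}
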